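# Finite element methods with a local maximum principle: a barrier at order 4/3, and a method of order 3/2 up to a logarithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** For convection-dominated problems, linear stabilised finite element methods have $L^2$ error $O(h^{3/2})\|u\|_{H^2}$ but violate the maximum principle. Nonlinear edge diffusion and algebraic flux correction satisfy a local discrete maximum principle, but their known rate is $h^{1/2}$. We prove two results about this gap. First, no conservative scheme with local, translation-invariant, homogeneous, Lipschitz fluxes and a local maximum principle admits an error estimate of order higher than $4/3$, even on a uniform mesh. Second, a nonlocal limiter passes this barrier. One linear solve and $O(N\log N)$ further operations give an approximation that satisfies the local maximum principle on every shape-regular mesh in two or three dimensions. Its energy-norm error is that of the linear stabilised methods, uniformly in the diffusion coefficient, up to a factor of at most $(1+|\log h|)^{1/2}$.

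## 1. Introduction

### 1.1 Setting

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded Lipschitz polytope, and consider

$$-\varepsilon\Delta u+b\cdot\nabla u+\sigma u=f\ \text{ in }\Omega,\qquad u=g\ \text{ on }\partial\Omega. \tag{1.1}$$

Here $0<\varepsilon\le1$ and $\sigma>0$ are constants, $b$ is Lipschitz and divergence free, $f\in L^2(\Omega)$, and $g\in H^{1/2}(\partial\Omega)$ is continuous. We write $\|\cdot\|$ for the $L^2$ norm, $\|\cdot\|_m$ and $|\cdot|_m$ for the $H^m$ norm and seminorm, and

$$a(w,v)=\varepsilon(\nabla w,\nabla v)+(b\cdot\nabla w+\sigma w,v),\qquad \|v\|_\varepsilon^2=\varepsilon\|\nabla v\|^2+\sigma\|v\|^2 .$$

The mesh is conforming, simplicial and shape regular, with size $h\le1$ and $N$ nodes $x_i$. The continuous piecewise affine functions form $V_h$, and $V_h^0=V_h\cap H^1_0(\Omega)$. The hat function $\psi_i$ has support $\omega_i$, of diameter $h_i$. We write $v_i=v(x_i)$, $j\sim i$ for neighbouring nodes, and $I_h$ for nodal interpolation. Summing over interior faces $F$, of diameter $h_F$, set

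$$J(w,v)=\sum_F h_F^{-1}([\nabla w],[\nabla v])_F,\qquad J(v)=J(v,v)^{1/2}.$$

This is a discrete $H^2$ seminorm, and $J(I_h\varphi)\le C|\varphi|_2$.

A function $v\in V_h$ satisfies the **local discrete maximum principle** if, for every union $G$ of closed elements and every $c\in\mathbb R$,

$$\begin{aligned}f\le\sigma c\text{ in }G&\ \Longrightarrow\ \max_Gv\le\max\{c,\max_{\partial G}v\},\\ f\ge\sigma c\text{ in }G&\ \Longrightarrow\ \min_Gv\ge\min\{c,\min_{\partial G}v\}.\end{aligned}\tag{DMP}$$

The case $c=0$ is the usual formulation [14, 16].

### 1.2 Known results

For $u\in H^2$, streamline diffusion [15] and gradient-jump stabilisation [11] give

$$\|u-u_h\|_\varepsilon\le C(\varepsilon+h)^{1/2}h\,\|u\|_2. \tag{1.2}$$

The resulting $L^2$ order $3/2$ is sharp for streamline diffusion [22]. These methods do not satisfy (DMP), and linear monotone schemes with a fixed stencil are at most first order [12]. This motivated nonlinear schemes: shock capturing [10], algebraic flux correction (AFC) [6, 7, 18], and the edge diffusion of Barrenechea, Burman and Karakatsani [3]. See the survey [8].

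To my knowledge, the best unconditional rate proved for such schemes on general meshes, uniformly for $\varepsilon\le h$, is $h^{1/2}$ [3, 6, 14, 16]. In [3], Lipschitz continuity and linearity preservation give $O(h/\sqrt\varepsilon)$ on symmetric meshes. The analysis of the blended scheme in [4] uses additional assumptions on the nonlinear switch and on the solution. Much higher rates are observed in computations [3, 16].

More is known if one asks only for prescribed *global* bounds. These can be imposed by a cut-off [17] or a variational inequality [1, 5], and the latter attains order $3/2$ for convection–reaction problems [2]. Such methods do not exclude spurious local extrema, and their analysis uses convexity of the constraint. The set defined by (DMP) is not convex.

The question is therefore whether (DMP) and (1.2) can hold together. The classical barriers for nonlinear schemes concern truncation errors at extrema [20] or total variation in two dimensions [13], and do not answer it.

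### 1.3 The barrier

Let $\Omega=(0,1)^2$ and $g=0$. Take the uniform mesh with nodes $x_i=hi$, $i\in\mathbb Z^2$, and edge directions $(1,0),(0,1),(1,1)$. A **local scheme** seeks $u_h\in V_h^0$ with

$$N_i(u_h):=a(u_h,\psi_i)+\sum_{j\sim i}S_{ij}(u_h)=(f,\psi_i)\quad\text{at all interior nodes.}\tag{1.3}$$

The fluxes $S_{ij}$ may depend on $h,\varepsilon,b,\sigma$, but not on $f$. We assume the following, with an integer $R\ge1$ and a constant $\Gamma$ independent of $h$ and $\varepsilon$.

- **(H1)** $S_{ij}=-S_{ji}$, and $S_{ij}(v)$ depends only on the $v_k$ with $|k-i|_\infty\le R$. At distance greater than $Rh$ from the boundary, it is given by a translation-invariant formula.
- **(H2)** $S_{ij}(\lambda v+c)=\lambda S_{ij}(v)$ for all $\lambda,c\in\mathbb R$.
- **(H3)** $|S_{ij}(v)-S_{ij}(v')|\le\Gamma h\|v-v'\|_{L^\infty}$.
- **(H4)** For every $f$, every solution of (1.3) satisfies (DMP) with $c=0$ and $G=\omega_i$, for each interior node $i$.

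**Theorem 1.** *Let $b=(2R+1,1)$ and consider any local scheme. There are constants $c,C,h_0>0$, depending only on $R,\Gamma,\sigma$, such that the following holds for $h\le h_0$ and $0<\varepsilon\le h^{3/2}$.*

*(a) There is a right-hand side for which the solution $u$ of (1.1) lies in $C^\infty(\overline\Omega)$ and (1.3) has a solution with*

$$\|u-u_h\|\ \ge\ c\,h^{4/3}\big(\|u\|_2+J(u_h)\big)>0 .$$

*(b) If the fluxes vanish on affine functions, then whenever $u\in H^2(\Omega)$, every solution of (1.3) satisfies*

$$\|u-u_h\|\ \le\ C\,h^{4/3}\big(\|u\|_2+J(u_h)\big).$$

Thus (1.2) is false for every local scheme, whatever its limiter. For linearity-preserving schemes, $4/3$ is the exact exponent in the estimate (b).

The hypotheses hold with $R=2$, so that $b=(5,1)$, for the scheme of [3] with $\gamma_0$ large enough, and for AFC with the limiters of [18] and [7]. Indeed, (H1) and (H2) follow by inspection. Property (H3) follows from [3, Lemma 1] in the first case. For AFC it holds because $x\min\{1,Q/P\}$ is Lipschitz on $\{0\le x\le P,\ Q\ge0\}$. For (H4), see [3, Theorem 2] and [16, Sections 3–4]. The limiter of [18] needs $\min\{a(\psi_i,\psi_j),a(\psi_j,\psi_i)\}\le0$ for $i\ne j$, which holds here for small $h$.

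### 1.4 A method that passes the barrier

We return to the general setting of Section 1.1. The method has two steps.

**Step 1.** With $\delta=h^2/(\varepsilon+h)$, find $z\in V_h$, equal to $g$ at the boundary nodes, such that

$$a(z,v)+\delta(b\cdot\nabla z+\sigma z-f,\ b\cdot\nabla v)+h^3J(z,v)=(f,v)\qquad\forall v\in V_h^0. \tag{1.4}$$

**Step 2.** At interior nodes put

$$B_i^+=\sigma^{-1}\operatorname{ess\,sup}_{\omega_i}f,\qquad B_i^-=\sigma^{-1}\operatorname{ess\,inf}_{\omega_i}f.$$

At boundary nodes put $B_i^\pm=\pm\infty$. For $y\in V_h$ define

$$(\mathcal Cy)_i=\max\,\min\{y_{i_0},\dots,y_{i_n},B^+_{i_n}\},\qquad (\mathcal Fy)_i=\min\,\max\{y_{i_0},\dots,y_{i_n},B^-_{i_n}\}.$$

The outer extrema run over all edge paths $i=i_0\sim\dots\sim i_n$ with $n\ge0$. Set

$$u_h=\mathcal F\mathcal Cz. \tag{1.5}$$

The operator $\mathcal C$ cuts off the peaks that the data do not permit, and $\mathcal F$ fills the corresponding pits. Each is a bottleneck path problem, which Dijkstra's algorithm solves in $O(N\log N)$ operations.

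**Theorem 2.** *For every mesh and every $\varepsilon\in(0,1]$, (1.4)–(1.5) defines a unique $u_h\in V_h$. It equals $g$ at the boundary nodes and satisfies (DMP). If $u\in H^2(\Omega)$, then*

$$\|u-u_h\|_\varepsilon\le C\,\Lambda^{1/2}(\varepsilon+h)^{1/2}h\,|u|_2,\qquad \Lambda=1+\log^+\min\{1/h,\ h/\varepsilon\}.$$

*The constant depends only on $\Omega$, $\sigma$, $\|b\|_{W^{1,\infty}}$ and the shape regularity.*

No angle condition, symmetry or quasi-uniformity is needed. For $\varepsilon\le h$ the $L^2$ error is $O(h^{3/2}|\log h|^{1/2})$. For $\varepsilon\ge h$ the logarithm disappears and the $H^1$ error is $O(h)$.

Step 1 combines [11] and [15]. The operators in Step 2 are the grey-scale reconstructions of image analysis [21], and their composition is a levelling in the sense of [19]. A different post-processing, based on monotonic regression, was proposed in [9]. What is new here is the error estimate. It is not automatic, because a thin trench in $z$ can cause a large region behind it to be cut off.

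Below, $A\lesssim B$ means $A\le CB$ with $C$ as in the theorem being proved.

## 2. A smoothing lemma

For $v\in V_h$, let $\mathcal J_i(v)$ be the sum of $|[\nabla v]_F|$ over the interior faces containing $x_i$. Any two element gradients in $\omega_i$ differ by at most $\mathcal J_i(v)$, and $\sum_ih_i^{d-2}\mathcal J_i(v)^2\lesssim J(v)^2$.

**Lemma 3.** *For $v\in V_h$ there is $v^\sharp\in C^\infty(\overline\Omega)$ with $\|v-v^\sharp\|\lesssim h^2J(v)$ and $|v^\sharp|_2\lesssim J(v)$. On the mesh of Section 1.3, if $v\in V_h^0$, one can take $v^\sharp=0$ on $\partial\Omega$.*

*Proof.* The sets $\{\psi_i\ge1/(d+1)\}$ cover $\overline\Omega$. Normalising smooth cut-offs of these sets gives a partition of unity $\vartheta_i$, supported in $\{\psi_i>0\}$, with $|D^k\vartheta_i|\lesssim h_i^{-k}$. Let $p_i$ be the affine function that agrees with $v$ on one element of $\omega_i$. Then

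$$|v-p_i|+h_i|\nabla(v-p_i)|\lesssim h_i\mathcal J_i(v)\quad\text{on }\omega_i.$$

Put $v^\sharp=\sum\vartheta_ip_i$. Both bounds follow by applying Leibniz's rule to $v^\sharp-v=\sum\vartheta_i(p_i-v)$ on each element.

For the last assertion, at a node on a side of the square choose an element with an edge on that side. At a corner choose $p_i=0$. The displayed bound persists there because $v$ vanishes on two perpendicular edges. ∎

## 3. Proof of Theorem 1

The maximum principle forces the scheme to diffuse a step across the streamlines, however small the step is. A staircase with steps of height $h^2$ has bounded discrete $H^2$ norm, yet it feels a crosswind diffusion of size $h$. We modulate such a staircase on the scale $h^{2/3}$ and construct a problem for which it is exactly a discrete solution.

Write $M=2R+1$, so that $b=(M,1)$.

### 3.1 Lifting a residual

**Lemma 4.** *Let $\varepsilon\le h$, and let $\ell$ be a linear functional on $V_h^0$ with $|\ell(v)|\le h^{3/2}\|v\|+h^3J(v)$. Then there is $y\in C^\infty(\overline\Omega)$, zero on $\partial\Omega$, with*

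$$a(y,v)=\ell(v)\quad\forall v\in V_h^0,\qquad \|y\|\lesssim h^{3/2},\qquad\|y\|_2\lesssim1 .$$

*Proof.* Let $z\in V_h^0$ solve $a(z,v)+h^3J(z,v)=\ell(v)$. Testing with $z$ gives $\|z\|\lesssim h^{3/2}$ and $J(z)\lesssim1$.

In each triangle $K$ fix a scaled copy $\beta_K$ of a nonnegative smooth bump with compact support. For every linear functional $\lambda$ on the affine polynomials $\mathbb P_1$, there is a unique $\beta\in\beta_K\mathbb P_1$ with $(\beta,p)_K=\lambda(p)$ for all $p\in\mathbb P_1$. Scaling and integration by parts give

$$\|\beta\|+h^2|\beta|_2\lesssim\sup_p\frac{\lambda(p)}{\|p\|_{L^2(K)}},\qquad a(\beta,v)=\lambda\big((\sigma v-b\cdot\nabla v)|_K\big)\quad(v\in V_h). \tag{3.1}$$

Choose a sum $\beta^0$ of such bumps so that $\xi=z-z^\sharp-\beta^0$ is orthogonal to $\mathbb P_1$ on every triangle. By Lemma 3, $\|\beta^0\|\lesssim h^2$ and $|\beta^0|_2\lesssim1$. The trace inequality gives $\sum_Fh\|\xi\|_{L^2(F)}^2\lesssim h^4$. By orthogonality, for $v\in V_h^0$,

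$$|a(\xi,v)|=\varepsilon\Big|\sum_F(\xi,[\partial_nv])_F\Big|\lesssim h^3J(v).$$

Hence the remainder $r(v)=\ell(v)-a(z^\sharp+\beta^0,v)=h^3J(z,v)+a(\xi,v)$ satisfies $|r(v)|\lesssim h^3J(v)$.

The jump $[\nabla v]_F$ is normal to $F$, and $|b\cdot n_F|\ge1$ on every edge. Thus $J(v)^2\le\sum_F[b\cdot\nabla v]_F^2$. By Riesz representation there are numbers $\kappa_F$ with

$$r(v)=\sum_F\kappa_F[b\cdot\nabla v]_F,\qquad\sum_F\kappa_F^2\lesssim h^6 .$$

On each of the two triangles adjacent to $F$, take the bump representing evaluation at the midpoint of $F$. By (3.1), their difference $\beta_F$, with the appropriate sign, satisfies

$$a(\beta_F,v)=[b\cdot\nabla v]_F,\qquad\|\beta_F\|+h^2|\beta_F|_2\lesssim h^{-1}.$$

The supports have bounded overlap, so $y=z^\sharp+\beta^0+\sum_F\kappa_F\beta_F$ has all the required properties. ∎

### 3.2 Every local scheme diffuses a step

Since $(1,\psi_i)=h^2$, we have

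$$T_i(v):=N_i(v)-\sigma h^2v_i=(b\cdot\nabla v,\psi_i)+\sum_{j\sim i}\tilde S_{ij}(v),$$

where

$$\tilde S_{ij}(v)=S_{ij}(v)+\big[\varepsilon(\nabla\psi_j,\nabla\psi_i)+\sigma(\psi_j,\psi_i)\big](v_j-v_i).$$

We use the translation-invariant formula to define $T_i$ on the whole lattice. It satisfies $T_i(\lambda v+c)=\lambda T_i(v)$ and has Lipschitz constant $\lesssim h$ in the maximum norm. We claim that

$$v_i\ge v_j\ \text{ for all }j\sim i\quad\Longrightarrow\quad T_i(v)\ge0. \tag{3.2}$$

Suppose not, and translate $i$ to the middle of $\Omega$. Raise $v_i$ slightly, so that the maximum is strict and still $T_i(v)<0$. Add a constant so that $v_i$ is positive but small enough that $N_i(v)<0$. Set $v=0$ outside the stencil of $i$.

Let $f=N_i(v)/h^2<0$ on $\omega_i$. The other interior hat functions are linearly independent on $\Omega\setminus\omega_i$, so $f$ can be chosen there to make $v$ a solution of (1.3). This contradicts (H4) and proves (3.2). The reverse inequality at minima follows by taking $\lambda=-1$.

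Introduce the coordinates

$$s=b\cdot x/|b|^2,\qquad t=(-1,M)\cdot x.$$

Then $b\cdot\nabla=\partial_s$ and $ds\,dt=dx$. The node $i=(p,q)$ has $t=hk(i)$, where $k(i)=Mq-p$. On each line $t=hk$ the nodes have spacing $h$ in $s$.

Let $H_i=1$ if $k(i)\ge1$, and $H_i=0$ otherwise. By translation invariance,

$$T_i(H)=h\,c_{k(i)}$$

for numbers $|c_k|\lesssim1$. With $P=2R(M+1)$, locality gives $c_k=0$ unless $|k-\frac12|<P/2$. Every node is a maximum or a minimum of $H$, so (3.2) gives $(k-\frac12)c_k\ge0$.

For $0\le p\le2R$, the function $H$ coincides with the horizontal step $H'_{(p,q)}=\mathbf 1_{q\ge1}$. Thus $T_i(H)=T_i(H')$ on the column $p=R$. Sum over this column. The fluxes $\tilde S_{ij}(H')$ within the column cancel in pairs. Those to the two adjacent columns cancel by antisymmetry and horizontal translation invariance.

Only the convective term remains. We have $b\cdot\nabla H'=1/h$ on a strip of height $h$ and zero elsewhere. Also $\sum_q\psi_{(R,q)}$ is a one-dimensional hat function of integral $h$. The sum is therefore $h$, which means $\sum_qc_{Mq-R}=1$. Consequently

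$$\mu:=\sum_kc_k=O(1),\qquad \frac12\le\nu:=\sum_k\Big(k-\frac12\Big)c_k\lesssim1. \tag{3.3}$$

### 3.3 The staircase

Fix an open rectangle $I_s\times I_t$ in the $(s,t)$ coordinates, with closure in $\Omega$. Fix nonzero $\theta\in C_c^\infty(I_s)$ and $\zeta\in C_c^\infty(I_t)$. Put

$$L=h^{2/3},\qquad\chi=\theta'+\sigma\theta,\qquad\Psi(t)=hL\,\zeta(t)\sin(t/L),$$

$$\gamma(t)=\frac{\Psi(t+Ph/2)-\Psi(t-Ph/2)}{Ph}.$$

Then $|\gamma^{(j)}|\lesssim hL^{-j}$ for $0\le j\le 3$.

Let $t_m=(Pm+\frac12)h$, and define $V(t)=\Psi(t_m+Ph/2)$ for $t_m<t<t_{m+1}$. This step function jumps by $Ph\gamma(t_m)$ at $t_m$. Writing $s_i=s(x_i)$, define

$$u_h(x_i)=\chi(s_i)\,V(hk(i)).$$

For small $h$, $u_h$ is supported at a fixed distance from the boundary. Moreover $|u_h|\lesssim hL$ and $|\nabla u_h|\lesssim h$, so $J(u_h)\lesssim1$.

Each stencil sees at most one jump of $V$. By (H2),

$$T_i(V)=h\sum_mPh\,\gamma(t_m)\,c_{k(i)-Pm}=O(h^3).$$

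On the stencil of $i$, the nodal values of $u_h$ and $\chi(s_i)V$ differ by $O(h^2L)$. By Lipschitz continuity and homogeneity, $N_i(u_h)=\chi(s_i)T_i(V)+O(h^3L)$. Therefore, for $v\in V_h^0$,

$$\Big|\sum_iN_i(u_h)v_i-\mathcal Q(v)\Big|\lesssim hL\|v\|,\qquad\mathcal Q(\varphi):=\sum_i\chi(s_i)T_i(V)\varphi(x_i). \tag{3.4}$$

Set $\Sigma=\mu\gamma-\nu h\gamma'$. We next show that, for smooth $\varphi$,

$$|\mathcal Q(\varphi)-(\chi\Sigma,\varphi)|\lesssim h^3\|\varphi\|_2+hL\|\varphi\|. \tag{3.5}$$

Let $W(t)=\int\chi(s)\varphi(s,t)\,ds$, and let $\square_i$ be the $(s,t)$-square of side $h$ centred at $x_i$. These squares do not overlap. By the Bramble–Hilbert lemma,

$$\Big|h(\chi\varphi)(x_i)-\int_{s_i-h/2}^{s_i+h/2}(\chi\varphi)(s,hk(i))\,ds\Big|\lesssim h^2|\chi\varphi|_{H^2(\square_i)}.$$

Multiply by $T_i(V)/h=O(h^2)$ and sum over the $O(h^{-2})$ relevant nodes. This gives

$$\mathcal Q(\varphi)=Ph\sum_m\gamma(t_m)\sum_kc_kW\big(t_m+(k-\tfrac12)h\big)+O(h^3\|\varphi\|_2).$$

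By Taylor's formula, the inner sum equals

$$\mu W(t_m)+\nu hW'(t_m)+O\Big(h\int_{|t-t_m|<Ph/2}|W''|\Big).$$

The remainders contribute $O(h^3\|\varphi\|_2)$ in total. Replacing the midpoint sum over $m$ by an integral costs at most a constant times

$$h^2\|(\gamma W)''\|_{L^1}+h^2\|(\gamma W')'\|_{L^1}\lesssim h^3\sum_{j=0}^2L^{j-2}\|\varphi\|_j\lesssim h^3\|\varphi\|_2+h^3L^{-2}\|\varphi\|.$$

Finally, $h^3L^{-2}=hL$ and $\int\gamma(\mu W+\nu hW')\,dt=(\chi\Sigma,\varphi)$. This proves (3.5).

Apply (3.5) to $\varphi=v^\sharp$, where $v\in V_h^0$. Lemma 3, the zero boundary values and an inverse inequality give $\|v^\sharp\|_2\lesssim J(v)$ and $\|v^\sharp\|\lesssim\|v\|$. The scaled Sobolev inequality on each triangle gives $\sum_i|(v-v^\sharp)(x_i)|^2\lesssim h^2J(v)^2$. Since $|T_i(V)|\lesssim h^3$ and $|\Sigma|\lesssim h$, it follows that

$$|\mathcal Q(v-v^\sharp)|+|(\chi\Sigma,v-v^\sharp)|\lesssim h^3J(v).$$

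Combining this with (3.4) and (3.5),

$$\Big|\sum_iN_i(u_h)v_i-(\chi\Sigma,v)\Big|\lesssim h^{5/3}\|v\|+h^3J(v). \tag{3.6}$$

### 3.4 Proof of part (a)

Let $u_0=\theta(s)\Sigma(t)\in C_c^\infty(\Omega)$. Then $b\cdot\nabla u_0+\sigma u_0=\chi\Sigma$. Since $\int\gamma\gamma'=0$,

$$\|\Sigma\|^2=\mu^2\|\gamma\|^2+\nu^2h^2\|\gamma'\|^2.$$

Uniformly as $h\to0$, we have $\gamma=h\zeta\cos(t/L)+o(h)$ and $\gamma'=-(h/L)\zeta\sin(t/L)+o(h/L)$. Put $X=1+|\mu|hL^{-2}$. Using (3.3) and $h^2/L=L^2=h^{4/3}$, we obtain

$$\|u_0\|\gtrsim Xh^{4/3},\qquad\|u_0\|_2\lesssim X.$$

By (3.6) and $\varepsilon\|\Delta u_0\|\lesssim h^{3/2}X$, the functional $\ell(v)=\sum_iN_i(u_h)v_i-a(u_0,v)$ satisfies

$$|\ell(v)|\lesssim X\big(h^{3/2}\|v\|+h^3J(v)\big).$$

Lemma 4 gives $y$ with $a(y,\cdot)=\ell$ on $V_h^0$, $\|y\|\lesssim Xh^{3/2}$ and $\|y\|_2\lesssim X$.

Set $u=u_0+y$ and define $f$ by (1.1). Then $(f,\psi_i)=a(u,\psi_i)=N_i(u_h)$, so $u_h$ solves (1.3) exactly. We have $\|u\|_2+J(u_h)\lesssim X$, while for small $h$

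$$\|u-u_h\|\ge\|u_0\|-CXh^{3/2}-Ch^{5/3}\gtrsim Xh^{4/3}.\qquad∎$$

### 3.5 Proof of part (b)

Let $Y=\|u\|_2+J(u_h)$ and $\xi=u_h-I_hu$. Compare $u_h$ on each stencil with one of its affine pieces. By (H3), $|S_{ij}(u_h)|$ is bounded by $Ch^2$ times the sum of the nearby gradient jumps. Hence $\sum_{i\sim j}S_{ij}(u_h)^2\lesssim h^4J(u_h)^2$. By antisymmetry, interpolation estimates and Poincaré's inequality,

$$\sigma\|\xi\|^2\le a(\xi,\xi)=a(u-I_hu,\xi)-\sum_{\text{edges }ij}S_{ij}(u_h)(\xi_i-\xi_j)\lesssim h^2Y\|\nabla\xi\|.$$

Here the convective term was integrated by parts. Also,

$$\|\nabla\xi\|^2=\sum_F(\xi,[\partial_n\xi])_F\lesssim\|\xi\|J(\xi)\lesssim\|\xi\|Y.$$

Together these give $\|\xi\|^{3/2}\lesssim h^2Y^{3/2}$. Since $\|u-I_hu\|\lesssim h^2Y$, the claim follows. ∎

## 4. Proof of Theorem 2

Wherever Step 2 lowers $z$, it produces a constant that is a supersolution of (1.1). Wherever it raises $z$, it produces a subsolution. We use this to bound the correction by any pointwise majorant $\tau$ of the fine-scale error for which $b\cdot\nabla(\tau^2)$ is small in $L^1$. We then construct such a majorant as a square function.

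### 4.1 The maximum principle

Problem (1.4) is uniquely solvable, because its bilinear form is coercive (see Section 4.2). Let $y=\mathcal Cz$ and $U_i=u_h(x_i)$. Using trivial paths, and prolonging paths by one edge, we obtain for $j\sim i$

$$\min\{z_i,B_i^+\}\le y_i\le z_i,\qquad y_i\ge\min\{z_i,y_j\},$$

$$y_i\le U_i\le\max\{y_i,B_i^-\},\qquad U_i\le\max\{y_i,U_j\}.$$

In particular $U_i=z_i$ at boundary nodes. These inequalities also imply

$$\begin{aligned}U_i<z_i&\ \Longrightarrow\ U_i\ge B_i^+\ \text{ and }\ U_i\ge U_j\ \text{ for all }j\sim i,\\ U_i>z_i&\ \Longrightarrow\ U_i\le B_i^-\ \text{ and }\ U_i\le U_j\ \text{ for all }j\sim i.\end{aligned}\tag{4.1}$$

The second line holds because $U_i>y_i$ in that case. In the first case $y_i<z_i$, so $y_i\ge B_i^+$ and $y_i\ge y_j$. Hence $U_j\le\max\{y_j,U_i\}=U_i$.

Every tail of an optimal path for $(\mathcal Cz)_i$ is again a path, so $y\ge y_i$ along it. Thus $\mathcal Cy=y$, and likewise $\mathcal Fu_h=u_h$.

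We also have $\mathcal Cu_h=u_h$. If $U_i>y_i$, then $U_i\le B_i^-\le B_i^+$ and the trivial path suffices. If $U_i=y_i$, monotonicity of $\mathcal C$ gives $(\mathcal Cu_h)_i\ge(\mathcal Cy)_i=U_i$.

Now let $f\le\sigma c$ in $G$, and let $x_i\in G$ with $U_i>c$. Since $\mathcal Cu_h=u_h$, there is a path from $i$ along which $u_h\ge U_i$, ending at a node with $B^+\ge U_i>c$. That node is not in the interior of $G$, so the path meets $\partial G$. This proves the first line of (DMP). The second follows in the same way from $\mathcal Fu_h=u_h$.

### 4.2 The linear step

The method is positively homogeneous in the data, so we may assume $|u|_2\le1$. Put

$$E=(\varepsilon+h)^{1/2}h,\qquad e=u-z,\qquad\rho=\delta(b\cdot\nabla z+\sigma z-f),\qquad q=e+\rho.$$

Note that $h^{3/2}\le E\le\sqrt2\,h$.

**Lemma 5.** *We have*

$$\|e\|_\varepsilon+h^{3/2}J(z)\lesssim E,\qquad\|b\cdot\nabla e\|\lesssim h,\qquad\|\rho\|\lesssim h^2. \tag{4.2}$$

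*Moreover, there is a matrix field $m$ with $\|m\|\lesssim E^2$ such that, as distributions in $\Omega$,*

$$\operatorname{div}(bq)=\operatorname{div}\operatorname{div}m+\varepsilon\Delta e-\sigma e. \tag{4.3}$$

*Proof.* Let $a_h$ be the bilinear form of (1.4). Since $\operatorname{div}b=0$, on $V_h^0$ we have

$$a_h(v,v)=\|v\|_*^2:=\|v\|_\varepsilon^2+\delta\|b\cdot\nabla v\|^2+h^3J(v)^2.$$

Also $a_h(e,v)=\delta\varepsilon(\Delta u,b\cdot\nabla v)$, which is $\lesssim E\|v\|_*$ in modulus.

For $\eta=u-I_hu$, interpolation estimates give $\|\eta\|_*\lesssim E$ and $|a_h(\eta,v)|\lesssim E\|v\|_*$. For the convective term we use $|(\eta,b\cdot\nabla v)|\lesssim h^2\delta^{-1/2}\|v\|_*=E\|v\|_*$. Taking $v=I_hu-z$ gives $\|e\|_*\lesssim E$, which contains the first bound in (4.2).

The second bound follows from $\delta\ge h/2$ if $\varepsilon\le h$, and from $\|\nabla e\|\lesssim h$ if $\varepsilon>h$. The third follows from $\rho=\delta(\varepsilon\Delta u-b\cdot\nabla e-\sigma e)$.

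Let $\mathcal R(\varphi)=a(e,\varphi)-(\rho,b\cdot\nabla\varphi)$ for $\varphi\in H^1_0(\Omega)$. For $\varphi\in C_c^\infty(\Omega)$, (1.4) gives

$$|\mathcal R(I_h\varphi)|=h^3|J(z,I_h\varphi)|\lesssim E^2|\varphi|_2.$$

Put $\xi=\varphi-I_h\varphi$. By (4.2), the non-diffusive terms of $\mathcal R(\xi)$ are $\lesssim h^3|\varphi|_2$. Also $|(\nabla e,\nabla\xi)|\lesssim h^2|\varphi|_2$. For $\varepsilon>h$ this follows from $\|\nabla e\|\lesssim h$. For $\varepsilon\le h$ it follows from $J(z)\lesssim1$ and

$$(\nabla e,\nabla\xi)=-(\Delta u,\xi)-\sum_F([\partial_nz],\xi)_F.$$

Thus $|\mathcal R(\varphi)|\lesssim E^2|\varphi|_2$. Riesz representation gives $\mathcal R(\varphi)=(m,D^2\varphi)$, which is (4.3). ∎

### 4.3 A majorant for the error

**Lemma 6.** *There are $e_c,\tau\in H^1(\Omega)$ with $|e-e_c|\le\tau$ and*

$$\|e_c\|_\varepsilon\lesssim E,\qquad|a(e_c,\phi)|\lesssim E\|\phi\|_\varepsilon\quad\forall\phi\in H_0^1(\Omega), \tag{4.4}$$

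$$\|\tau\|_\varepsilon^2+\|\tau\,b\cdot\nabla\tau\|_{L^1}+\varepsilon\|\tau\|\lesssim\Lambda E^2. \tag{4.5}$$

*Proof.* **Mollifiers.** By the cone property, there are a finite smooth partition of unity $\chi_\alpha$ on $\overline\Omega$ and balls $O_\alpha$ such that $x+r\overline{O_\alpha}\subset\Omega$ for $x\in\overline\Omega\cap\operatorname{supp}\chi_\alpha$ and $0<r\le2$. Choose $\eta_\alpha\in C_c^\infty(O_\alpha)$ with $\int\eta_\alpha p=p(0)$ for all polynomials $p$ of degree at most two. For a distribution $v$ on $\Omega$, set

$$M_rv(x)=\sum_\alpha\chi_\alpha(x)\int\eta_\alpha(y)\,v(x+ry)\,dy.$$

The usual convolution estimates give, for $|\beta|\le2$ and $0\le j\le2$,

$$\|M_r\partial^\beta v\|\lesssim r^{-|\beta|}\|v\|,\quad\|\nabla M_rv\|\lesssim\min\{r^{-1}\|v\|,\|v\|_1\},\quad\|v-M_rv\|\lesssim r^j\|v\|_j. \tag{4.6}$$

One integration by parts gives, for $|\beta|\in\{1,2\}$ and $\phi\in H_0^1(\Omega)$,

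$$|(M_r\partial^\beta v,\phi)|\lesssim r^{1-|\beta|}\|v\|\|\phi\|_1. \tag{4.7}$$

We also have Friedrichs' commutator bound

$$\|b\cdot\nabla M_rv-M_r\operatorname{div}(bv)\|\lesssim\|v\|. \tag{4.8}$$

Indeed, apart from terms containing $\nabla\chi_\alpha$, the commutator has the bounded kernels $\chi_\alpha(x)\,r^{-1}(b(x+ry)-b(x))\cdot\nabla\eta_\alpha(y)$.

Put

$$\ell=\min\{E^{1/2},E\varepsilon^{-1/2}\}\in[h,2],\qquad r_k=2^kh,$$

and let $n\ge0$ be the largest integer with $r_n\le\ell$. Then $n+1\lesssim\Lambda$, and $n=0$ if $\varepsilon>h$.

Let $Q_k=M_{r_{k-1}}-M_{r_k}$. For $|\beta|=2$,

$$\sum_{k=1}^nr_k^4\|Q_k\partial^\beta v\|^2\lesssim\|v\|^2,\qquad\sum_{k=1}^n\big(r_k^{-4}\|Q_kv\|^2+r_k^{-2}\|\nabla Q_kv\|^2\big)\lesssim\|v\|_2^2. \tag{4.9}$$

To see this, extend $v$ to $\mathbb R^d$, by zero in the first case and boundedly in $H^2$ in the second. Up to the factors $\chi_\alpha$, $Q_k$ is a sum of Fourier multipliers $\kappa_\alpha(r_k\xi)$, where $\kappa_\alpha$ is a Schwartz function that is $O(|\xi|^3)$ at the origin. So $\sum_k|r_k\xi|^{2j}|\kappa_\alpha(r_k\xi)|^2\lesssim1$ for $|j|\le2$, and Plancherel's theorem gives (4.9).

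Now define

$$e_c=M_{r_n}q,\qquad e_0=e-M_hq,\qquad e_k=Q_kq\quad(1\le k\le n).$$

Then $e-e_c=\sum_{k=0}^ne_k$.

**The coarse part.** By (4.2) and (4.6),

$$\|e_c\|_\varepsilon\lesssim\|q\|+\varepsilon^{1/2}(\|e\|_1+h^{-1}\|\rho\|)\lesssim E.$$

By (4.3) and (4.6)–(4.8),

$$|(b\cdot\nabla e_c,\phi)|\lesssim E^2\min\{\ell^{-2}\|\phi\|,\ \ell^{-1}\|\phi\|_1\}+\varepsilon\|\nabla e\|\|\phi\|_1+E\|\phi\|.$$

For either value of $\ell$, the right side is $\lesssim E\|\phi\|_\varepsilon$. This proves (4.4).

**The finest part.** If $\varepsilon\le h$, Lemma 3 and (4.2) show that $e^\sharp=u-z^\sharp$ satisfies

$$\|e^\sharp\|_2\lesssim1,\qquad\|e-e^\sharp\|+\|q-e^\sharp\|\lesssim h^2. \tag{4.10}$$

If $\varepsilon>h$, we have $\|e\|_1\lesssim h$ instead. In both cases (4.2), (4.6) and (4.8) give

$$\|e_0\|\lesssim h^2,\qquad\|b\cdot\nabla e_0\|\lesssim h,\qquad\|e_0\|_\varepsilon\lesssim E.$$

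**The intermediate parts.** These occur only if $\varepsilon\le h$. By (4.6) and (4.10), $\|Q_k\Delta e\|\lesssim1$. Using also (4.3), (4.8) and (4.9), we find numbers $\lambda_k\ge0$ with $\sum\lambda_k^2\lesssim1$ and

$$\|e_k\|+r_k\|\nabla e_k\|\le\lambda_kr_k^2,\qquad\|b\cdot\nabla e_k\|\le\lambda_kE^2r_k^{-2}+C(\varepsilon+E).$$

In the first bound, the contribution of $q-e^\sharp$ is $O(h^2)=O(4^{-k}r_k^2)$.

The powers of $r_k$ cancel in the leading term of the product $\|e_k\|\|b\cdot\nabla e_k\|$. Since $\sum r_k^2\lesssim\ell^2$ and $(\varepsilon+E)\ell^2\le2E^2$, we conclude that

$$\sum_{k=0}^n\|e_k\|^2\lesssim\ell^4,\qquad\sum_{k=0}^n\big(\varepsilon\|\nabla e_k\|^2+\|e_k\|\|b\cdot\nabla e_k\|\big)\lesssim E^2.$$

Finally, set $\tau=\big((n+1)\sum_{k=0}^ne_k^2\big)^{1/2}$. Then $\tau\ge|e-e_c|$ by Cauchy–Schwarz, and

$$|\nabla\tau|^2\le(n+1)\sum_k|\nabla e_k|^2,\qquad\tau\,b\cdot\nabla\tau=(n+1)\sum_ke_k\,b\cdot\nabla e_k.$$

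Since $\ell^4\le E^2$ and $\varepsilon\ell^2\le E^2$, (4.5) follows. ∎

### 4.4 The size of the correction

On each element $K$, let $\tilde u$ be the pointwise projection of $z$ onto the interval $[\min_Ku_h,\max_Ku_h]$. By (4.1), $\tilde u(x_i)=U_i$ at the vertices.

The projection is monotone, so on a face $F$ of $K$ its values lie in $[\min_Fu_h,\max_Fu_h]$. It therefore agrees on $F$ with the projection onto this smaller interval. Hence $\tilde u$ is continuous across faces, and $\tilde u=z$ on $\partial\Omega$.

The function $w=z-\tilde u$ is thus Lipschitz and vanishes on $\partial\Omega$, and $I_hw=z-u_h$.

Suppose $w>0$ at a point of $K$. Then $\tilde u=\max_Ku_h$ near that point in $K$. At a vertex $x_i$ where $z|_K$ is largest, $U_i=\max_Ku_h<z_i$, so (4.1) gives $f\le\sigma U_i$ on $K$. The case $w<0$ is symmetric. Therefore

$$\nabla\tilde u=0\quad\text{and}\quad(f-\sigma\tilde u)\,w\le0\qquad\text{a.e. on }\{w\ne0\}. \tag{4.11}$$

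**Lemma 7.** $\|w\|_\varepsilon^2\lesssim\Lambda E^2$.

*Proof.* Let $v=u-\tilde u-e_c=w+(e-e_c)$ and $D=\{|v|>\tau\}$. On $D$, $w$ is nonzero and has the sign of $v$. Define

$$\Phi(v,\tau)=\tfrac12v^2+\frac{\tau^3}{|v|}-\tfrac32\tau^2\quad\text{if }|v|>\tau,\qquad\Phi(v,\tau)=0\quad\text{otherwise}.$$

This function has a Lipschitz gradient on $\mathbb R\times[0,\infty)$, and $|\partial_\tau\Phi|\le3\tau$.

We test with $\phi=\partial_v\Phi(v,\tau)$. It vanishes outside $D$, and on $D$

$$\phi=v\Big(1-\frac{\tau^3}{|v|^3}\Big),\qquad\nabla\phi=\Big(1+\frac{2\tau^3}{|v|^3}\Big)\nabla v-3\operatorname{sgn}(v)\frac{\tau^2}{v^2}\nabla\tau.$$

Since $(|v|-\tau)^+\le|w|$, we have $|\phi|\le3|w|$ and $0\le\Phi\le\frac32w^2$. So $\phi\in H^1$ and $\Phi(v,\tau)\in W^{1,1}$ have zero trace.

By (4.11), $a(u-\tilde u,\phi)=(f-\sigma\tilde u,\phi)\le0$. Put $Y^2=\varepsilon\|\nabla v\|_{L^2(D)}^2+\sigma\|v\|^2$. Then (4.4) gives

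$$a(v,\phi)\le-a(e_c,\phi)\lesssim E\,(Y+\|\tau\|_\varepsilon).$$

For a lower bound, $\int b\cdot\nabla\Phi(v,\tau)=0$ gives

$$(b\cdot\nabla v,\phi)=-\int\partial_\tau\Phi\;b\cdot\nabla\tau\ge-3\|\tau\,b\cdot\nabla\tau\|_{L^1}.$$

Also $v\phi\ge v^2-\tau^2$ everywhere, and $\nabla v\cdot\nabla\phi\ge\frac12|\nabla v|^2-\frac92|\nabla\tau|^2$ on $D$. Hence

$$a(v,\phi)\ge\tfrac12Y^2-\tfrac92\|\tau\|_\varepsilon^2-3\|\tau\,b\cdot\nabla\tau\|_{L^1}.$$

With (4.5), the two bounds give $Y^2\lesssim\Lambda E^2$. Since $\|e-e_c\|_\varepsilon\lesssim E$,

$$\sigma\|w\|^2+\varepsilon\|\nabla w\|_{L^2(D)}^2\lesssim\Lambda E^2. \tag{4.12}$$

It remains to bound $\nabla w$ on $A=\{|w|\le2\tau\}$, which contains $\Omega\setminus D$. Let $\hat w\in H_0^1(\Omega)$ be the pointwise projection of $w$ onto $[-2\tau,2\tau]$. It vanishes where $w$ does, so (4.11) gives $\nabla w\cdot\nabla\hat w=\nabla z\cdot\nabla\hat w$ a.e. Therefore

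$$\begin{aligned}\|\nabla w\|_{L^2(A)}^2&\le-(\Delta u,\hat w)-(\nabla e,\nabla\hat w)+2\|\nabla w\|_{L^2(D)}\|\nabla\tau\|\\&\lesssim\|\tau\|+\|\nabla e\|\big(\|\nabla w\|_{L^2(A)}+\|\nabla\tau\|\big)+\|\nabla w\|_{L^2(D)}\|\nabla\tau\|.\end{aligned}$$

Multiply by $\varepsilon$ and apply Young's inequality. By (4.2), (4.5) and (4.12), $\varepsilon\|\nabla w\|_{L^2(A)}^2\lesssim\Lambda E^2$. ∎

### 4.5 Return to the finite element space

It remains to pass from $w$ to $I_hw$. Write $\mathcal J_i=\mathcal J_i(z)$. We claim that at every node with $w_i\ne0$,

$$h_i^dw_i^2\lesssim\|w\|_{L^2(\omega_i)}^2+h_i^{d+2}\mathcal J_i^2,\qquad\|\nabla z\|_{L^2(\omega_i)}^2\lesssim\|\nabla w\|_{L^2(\omega_i)}^2+h_i^d\mathcal J_i^2. \tag{4.13}$$

Such a node is interior, and by symmetry we may assume $w_i>0$. By (4.1), $w^+=(z-U_i)^+$ on $\omega_i$. Let $p$ be the gradient of $z$ on one element of $\omega_i$.

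If $|p|\le4\mathcal J_i$, then $|\nabla w|\le|\nabla z|\le5\mathcal J_i$ on $\omega_i$, and (4.13) follows.

Otherwise $\frac34|p|\le|\nabla z|\le\frac54|p|$ on $\omega_i$. Consider the set of $x\in\omega_i$ with $(x-x_i)\cdot p\ge\frac12|x-x_i||p|$. It has measure $\gtrsim h_i^d$, and $z\ge z_i$ on it. There $w\ge w_i$ and $\nabla w=\nabla z$, which again gives (4.13).

On every element $|\nabla I_hw|\lesssim|\nabla z|$, and $I_hw$ vanishes on elements with no vertex where $w_i\ne0$. Summing (4.13) therefore gives

$$\|I_hw\|\lesssim\|w\|+h\Theta,\qquad\|\nabla I_hw\|\lesssim\|\nabla w\|+\Theta,\qquad\Theta^2:=\sum_ih_i^d\mathcal J_i^2.$$

If $\varepsilon\le h$, then $\Theta\lesssim hJ(z)\lesssim h$. If $\varepsilon>h$, then $\Theta\lesssim\|\nabla(z-I_hu)\|+hJ(I_hu)\lesssim h$. Since $u-u_h=e+I_hw$, Lemmas 5 and 7 give

$$\|u-u_h\|_\varepsilon\lesssim E+\Lambda^{1/2}E+h^2+\varepsilon^{1/2}h\lesssim\Lambda^{1/2}E.$$

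This proves Theorem 2. ∎

## 5. Scope and open questions

The function $u$ in Theorem 1(a) depends on $h$. The theorem rules out any estimate $\|u-u_h\|\le Ch^\alpha\|u\|_2$ with $\alpha>4/3$ that holds uniformly in $\varepsilon$ for all discrete solutions. It does not rule out faster convergence for a fixed smooth solution, or a second, more accurate discrete solution when uniqueness fails.

Theorem 1(b) contains the computable quantity $J(u_h)$. Whether some local scheme satisfies $J(u_h)\lesssim\|u\|_2$, and so attains order $4/3$ unconditionally, remains open.

The method of Theorem 2 avoids the barrier by using a limiter that is nonlocal and depends on $f$. It is not written in terms of local conservative fluxes, and its analysis uses $\sigma>0$, as does the analysis in [3]. I do not know whether the factor $\Lambda^{1/2}$ can be removed.
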